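# Exact critical temperature and infinite-order transition for optimal cooperation in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-$q$ random bond Potts model on preferential attachment networks with $\mu$ edges per new vertex, degree exponent $\gamma$ and couplings with top value $b$. We prove that $T_c=\mu b$ exactly when $\gamma\le 2+1/(\mu-1)$, and determine the critical singularity in this range. For the Barabási–Albert network with $\mu=2$ and couplings uniform on $[0,2]$, simulations had indicated $T_c=3.03(2)$ and power-law scaling. In fact $T_c=4$, the magnetization is $\exp[-\Theta((4-T)^{-3})]$, and the finite-size shift of the transition is of order $(\ln N)^{-1/3}$.

## 1 Introduction

Agents join forces when the benefit of working together exceeds the support they would receive separately. The ferromagnetic Potts model with $q\to\infty$ states describes this competition exactly. Its partition function is dominated by one diagram [3], and finding that diagram is the optimal cooperation problem [4]. The couplings are the benefits of cooperating pairs, the temperature is the support paid to each project, and the magnetization is the fraction of agents in the largest project.

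Karsai, Anglès d'Auriac and Iglói studied this problem on evolving networks ([2], and Chapter 6 of [1]). They proved that equal couplings give a first-order transition, and argued that any bond disorder makes it continuous. They then simulated Barabási–Albert networks [5] of up to $2^{12}$ sites, with two edges per new vertex and finely discretized uniform couplings on $[0,2]$. The data suggested a second-order transition at $T_c=3.03(2)$, with a shift exponent $\tilde\nu'=3.8(2)$. We know of no later determination of this critical point.

Several neighbouring problems are better understood. The finite-$q$ Potts model on uncorrelated networks has no finite critical temperature for $\gamma\le3$ [6,7]. Percolation on the Barabási–Albert network has threshold zero and an exponentially small giant component [8], and $k$-cores emerge continuously in a related inhomogeneous random graph [9]. Optimal cooperation is close to the densest subgraph problem, which Anantharam and Salez solved for random graphs with prescribed, light-tailed degrees [10]. For preferential attachment, the oldest vertices have been used as a seed for bootstrap percolation [11], and the expected numbers of fixed subgraphs are known [12]. Our lower bound also starts from the oldest vertices. The matching upper bound has to control all vertex sets at once.

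Here we show that the numerical picture of [1,2] does not survive the thermodynamic limit. We locate the transition exactly and find it to be of infinite order. This is the borderline case of a result covering every $\mu\ge2$ and every $\gamma>2$. We also prove the rounding asserted in [1,2].

Section 2 defines the model and states the results. Section 3 gives the estimates on the network, which are proved in the Appendix. The critical behaviour is derived in Section 4, and larger degree exponents are treated in Section 5. Section 6 is a summary.

## 2 The random bond Potts model on evolving networks

Fix an integer $\mu\ge2$ and a real number $\delta>-\mu$, and write $[n]=\{1,\dots,n\}$. The network starts from the complete graph on $[2\mu]$. Vertex $t+1$ then sends edges to $\mu$ successive *targets* in $[t]$.

At time $t$, a vertex of degree $k$ has weight $k+\delta$. The total weight is $\Lambda_t=(2\mu+\delta)t-2\mu$, and $\pi_t(A)$ denotes the share of a set $A$. We allow two attachment rules.

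- **Rule I.** The targets are independent with law $\pi_t$. Parallel edges may occur.
- **Rule II** ($\delta=0$). Each target is drawn from $\pi_t$, conditioned to differ from the earlier targets of the same vertex. This is the Barabási–Albert rule without double edges used in [1].

The degree exponent is $\gamma=3+\delta/\mu$ [13]. Put
$$\kappa=\frac{\mu+\delta}{2\mu+\delta}=\frac{\gamma-2}{\gamma-1},\qquad \theta=1-\kappa,\qquad \gamma^*=2+\frac1{\mu-1}.$$
Then $\gamma\le\gamma^*$ is equivalent to $\mu\kappa\le1$.

The couplings $J_e\ge0$ are independent and identically distributed, and independent of the network. Their law is not concentrated at one point, and its support has a finite maximum $b$. For the critical exponents we also assume that, for some $\alpha\ge0$,
$$c\,u^\alpha\le \mathbb P(J\ge b-u)\le C u^\alpha\qquad(0<u\le b), \tag{1}$$
and we put $s=\mu\alpha+1$. A uniform law has $\alpha=1$, and a law with an atom at $b$ has $\alpha=0$. Throughout, $c$ and $C$ are positive constants that depend only on $\mu$, $\delta$ and the law of $J$, and may change from line to line. "Whp" means with probability tending to one as $N\to\infty$.

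On the network with $N$ sites, an optimal set of edges maximizes the number of components plus $1/T$ times the sum of its couplings [3]. Let $J(B)$ be the total coupling of the edges with both ends in $B$. The components of an optimal set, called *clusters*, form a partition $\mathcal P$ of $[N]$ attaining
$$F_N(T)=\max_{\mathcal P}\sum_{B\in\mathcal P}\big[J(B)-T(|B|-1)\big]. \tag{2}$$
The free energy per site is $-T-F_N(T)/N$.

Let $\mathcal N(T)$ be the size of the largest cluster and $m_N(T)=\mathcal N(T)/N$ the magnetization. If the optimum is degenerate we take the largest value, although our bounds hold for every optimal partition. Define
$$T_c=\sup\{T:\ m_N(T)\text{ does not tend to }0\text{ in probability}\}.$$
As in [1,2], a finite-size transition temperature is defined by the size of the largest cluster. For fixed $0<x<1$, let $T_c(N)=\sup\{T:\mathcal N(T)\ge N^{1-x}\}$.

**Theorem.**

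(i) *If $\gamma\le\gamma^*$, then $T_c=\mu b$. If $\gamma>\gamma^*$, then $T_c<\mu b$. In addition, $T_c\ge rb$ for each integer $2\le r\le\mu$ with $r\kappa\le1$.*

*In the remaining statements $T=T_c-\varepsilon$, where $\varepsilon>0$ is fixed and sufficiently small, and all inequalities hold whp.*

(ii) *If $\gamma=\gamma^*$ and (1) holds, then*
$$\exp(-C\varepsilon^{-s})\le m_N(T)\le\exp(-c\,\varepsilon^{-s}).$$
*The same bounds hold for $F_N(T)/N$. Moreover, $T_c-T_c(N)$ lies between two positive multiples of $(\ln N)^{-1/s}$.*

(iii) *If $\gamma<\gamma^*$ and (1) holds, then*
$$c\,\varepsilon^\beta\le m_N(T)\le C\varepsilon^\beta,\qquad \beta=\frac{\mu(\alpha+\kappa)}{1-\mu\kappa}.$$
*The same bounds with $\beta+1$ in place of $\beta$ hold for $F_N(T)/N$. For $x<\beta/(\beta+1)$, the shift $T_c-T_c(N)$ lies between two positive multiples of $N^{-x/\beta}$.*

(iv) *If $\gamma>\gamma^*$, and either $\gamma\le3$ or $\mu\,\mathbb EJ\ge b$, then $m_N(T)\le C\varepsilon^{1/(\mu-1)}$.*

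The network simulated in [1,2] has $\mu=2$ and $\gamma=3=\gamma^*$. For couplings uniform on $[1-\Delta/2,\,1+\Delta/2]$ with $0<\Delta\le2$, the theorem gives
$$T_c=2+\Delta,\qquad \ln(1/m_N)\asymp(T_c-T)^{-3},\qquad T_c-T_c(N)\asymp(\ln N)^{-1/3}.$$
For the 1024-point discretization used there at $\Delta=2$, it gives $T_c=4-1/512$ and $s=1$.

The mechanism is as follows. Joining the $n$ oldest vertices costs at most $Tn$. A later vertex $t$ has all its targets among them with probability of order $(n/t)^{\mu\kappa}$. At $T=\mu b-\varepsilon$, such a vertex brings a mean profit of order $\varepsilon^s$. The total profit is therefore of order $n\varepsilon^s\Psi_\mu(N/n)$, where
$$\Psi_r(y)=\int_1^y z^{-r\kappa}\,dz .$$
When $\mu\kappa\le1$ this integral diverges, and the profit exceeds the cost for any $\varepsilon>0$ once $N/n$ is large. We shall prove that this produces a single large cluster, and that no other choice of vertices does essentially better.

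## 3 Attachment weights

Let $\mathcal F_t$ describe the network and its couplings at time $t$. Given $\mathcal F_t$ and the earlier targets of vertex $t+1$, its next target has two properties under both rules.

- **(P1)** It equals $u$ with probability at most $(1+\zeta_t)\pi_t(u)$. Here $\zeta_t\in[0,1]$ is $\mathcal F_t$-measurable, and $\sum_t\zeta_t/t<\infty$ almost surely.
- **(P2)** If no earlier target lies in $A$, it lies in $A$ with probability at least $\pi_t(A)$.

Property (P2) is immediate, and Rule I satisfies (P1) with $\zeta_t=0$. Property (P1) for Rule II and the next two lemmas are proved in the Appendix.

**Lemma 1.** *With probability tending to one as $n\to\infty$,*
$$\pi_t(A)\ge c\,(n/t)^\kappa$$
*for all $t\ge n$ and all $A\subseteq[n]$ with $|A|\ge n/(5\mu)$.*

For the opposite bound we group the vertices into classes. Call a vertex *$u$-strong* if all $\mu$ edges that it sends have coupling at least $b-u$. This has probability $p(u)=\mathbb P(J\ge b-u)^\mu$. Since the couplings are not constant, we can fix $h\in(0,b]$ with $p(h)<1$.

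Given an integer $n_0\ge2\mu$, assign *labels* in order of arrival:

- every vertex in $[n_0]$ has label $0$;
- a later $h$-strong vertex inherits the largest label among its targets;
- any other vertex $v$ has label $v$.

Let $V_A$ be the set of vertices with labels in $A$. For an integer $a\ge n_0$ and a set $A$ of integers larger than $n_0$, put
$$\omega_a(v)=\max(1,v/a)^{\theta/2},\qquad \Omega_t(a,A)=\sum_{v\in A\cup\{0\}}\omega_a(v)\,\pi_t(V_{\{v\}}).$$

**Lemma 2.** *With probability tending to one as $n_0\to\infty$,*
$$\Omega_t(a,A)\le C(a/t)^\kappa$$
*for all $t\ge a\ge n_0$ and all $A$ with $|A|\le a$. In particular, every set of at most $a$ vertices has $\pi_t$-share at most $C(a/t)^\kappa$.*

## 4 Exact critical behaviour

In Propositions 3 and 4 the parameter $\varepsilon$ may depend on $N$.

### 4.1 Formation of the large cluster

**Proposition 3.** *There is a constant $K$ with the following property. Let $2\le r\le\mu$ and $T=rb-\varepsilon$ with $0<\varepsilon<rb$. Put $\varrho=\mathbb P(J\ge b-\varepsilon/(2r))$. Suppose that $n\le N$, $n\to\infty$ and*
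$$\varepsilon\varrho^r\,\Psi_r(N/n)\ge K. \tag{3}$$
*Then whp every optimal partition has a cluster containing more than half of $[n]$ and at least $n/\varepsilon$ further vertices.*

*Proof.* Take disjoint sets $A_1,\dots,A_r\subseteq[n]$, each of size at least $n/(5\mu)$. Call $w\in(n,N]$ a *satellite* of this tuple if, for every $j\le r$, its $j$th target lies in $A_j$ and its $j$th coupling is at least $b-\varepsilon/(2r)$. These $r$ couplings add up to at least $T+\varepsilon/2$. Each of them is at least $\varepsilon/(2r)$.

By (P2), the conditional probability $p_w$ that $w$ is a satellite, given $\mathcal F_{w-1}$, is at least $\varrho^r\prod_j\pi_{w-1}(A_j)$. On the event of Lemma 1,
$$\sum_w p_w\ge Q:=c\,\varrho^r n\Psi_r(N/n)\ge cKn/\varepsilon .$$
If $Z$ is the number of satellites, then $\exp[-Z+(1-e^{-1})\sum_wp_w]$ has mean at most one. Hence
$$\mathbb P\Big(Z<Q/4,\ \sum_w p_w\ge Q\Big)\le e^{-Q/3}.$$
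There are at most $(r+1)^n$ tuples, and $\varepsilon<\mu b$. So for large $K$, whp every tuple has at least $Q/4$ satellites.

Suppose that no cluster of an optimal partition contains more than half of $[n]$. The clusters can then be divided into two groups, each containing at least $n/4$ vertices of $[n]$. Choose $A_1$ in the first group and $A_2,\dots,A_r$ in the second. Merge all clusters that meet $[n]$ or contain a satellite of this tuple. Each merged cluster costs at most $T$ in (2), and at most $n$ of them meet $[n]$.

A satellite whose cluster misses $[n]$ recovers all its $r$ edges. It pays for its cluster and leaves at least $\varepsilon/2$. Any other satellite recovers at least one of its first two edges, because their targets lay in different clusters. The sum in (2) therefore increases by at least
$$\frac Q4\cdot\frac{\varepsilon}{2r}-Tn,$$
which is positive for large $K$. This contradicts optimality.

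Thus some cluster $B$ contains more than half of $[n]$. Choose $A_1,\dots,A_r$ inside $B$. Every satellite of this tuple belongs to $B$, since otherwise merging its cluster with $B$ would gain at least $\varepsilon/2$. Finally, $Q/4\ge n/\varepsilon$ for large $K$. ∎

### 4.2 Structure of the optimal set

Upper bounds follow from the largest profit of a single set,
$$\Phi_N(T)=\max_{S\subseteq[N]}\big[J(S)-T|S|\big].$$

**Proposition 4.** *There is $\varepsilon_0>0$ such that, if $0<\varepsilon<\varepsilon_0$, $n_0\le N$ and $n_0\to\infty$, then whp*
$$\Phi_N(\mu b-\varepsilon)\le Cn_0+\sup_{0<a\le N}a\big[C\varepsilon\,p(\varepsilon)\,\Psi_\mu(N/a)-c\big]. \tag{4}$$

*Proof.* Let $T=\mu b-\varepsilon$, with $\varepsilon\le\theta h/8$.

*Step 1: reduction to labels.* Take $S\subseteq[N]$ and attribute each edge inside $S$ to its younger end. The vertices of $[n_0]$ contribute at most $\mu bn_0$ to $J(S)-T|S|$. Call a later vertex of $S$ *supported* if it is $h$-strong and all its targets lie in $S$.

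An unsupported vertex contributes at most $\mu b-h-T\le-h/2$. A supported vertex contributes at most $\varepsilon$, and its contribution is negative unless it is $\varepsilon$-strong.

Let $A$ be the set of nonzero labels of unsupported vertices. A supported vertex has the label of an older vertex of $S$. By induction on the time of arrival, $S\subseteq V_{A\cup\{0\}}$. Let $X(A)$ count the $\varepsilon$-strong vertices in $(n_0,N]$ whose targets all lie in $V_{A\cup\{0\}}$. We obtain
$$\Phi_N(T)\le\mu bn_0+\max_{A\subseteq(n_0,N]}\Big[\varepsilon X(A)-\frac h2|A|\Big]. \tag{5}$$

*Step 2: a bound valid for all sets of labels.* Fix $a\ge n_0$ and $A\subseteq(n_0,N]$. If $w\in(n_0,N]$ is counted by $X(A)$ and its targets have labels $v_1,\dots,v_\mu$, put $\xi_w=e\prod_j\omega_a(v_j)$. Otherwise put $\xi_w=1$.

By (P1) and the independence of the couplings,
$$\mathbb E[\xi_w\mid\mathcal F_{w-1}]\le1+e\,p(\varepsilon)\,\big(2\Omega_{w-1}(a,A)\big)^\mu .$$
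Hence $\prod_w\xi_w\exp[-e\,p(\varepsilon)(2\Omega_{w-1})^\mu]$ has mean at most one. By Markov's inequality, the bound
$$\sum_w\ln\xi_w\le e\,p(\varepsilon)\sum_{t=n_0}^{N-1}\big(2\Omega_t(a,A)\big)^\mu+3a+2\sum_{v\in A}\ln^+\frac va \tag{6}$$
fails with probability at most $e^{-3a}\prod_{v\in A}\max(1,v/a)^{-2}$. The sum of these products over all $A$ is at most
$$\exp\Big[\sum_{v\ge1}\max(1,v/a)^{-2}\Big]\le e^{2a}.$$
So (6) holds for all $a$ and $A$ simultaneously, except with probability at most $\sum_{a\ge n_0}e^{-a}$.

*Step 3: the maximizer.* Let $A$ attain the maximum in (5), and put $a=\max(|A|,n_0)$. Removing a label $v$ from $A$ cannot increase the maximized expression. Therefore at least $h/(2\varepsilon)\ge4/\theta$ of the vertices counted by $X(A)$ have a target with label $v$. It follows that
$$\sum_w\ln\xi_w\ge X(A)+2\sum_{v\in A}\ln^+\frac va .$$
The last term cancels the corresponding term in (6).

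For $t\le a$ we have $\Omega_t\le1$, since all existing labels are at most $a$. For $t>a$ we use Lemma 2. This gives
$$X(A)\le Ca+Cp(\varepsilon)\,a\,\Psi_\mu(N/a).$$
Insert this and $|A|\ge a-n_0$ into (5). If $\varepsilon_0$ is small enough that $C\varepsilon_0\le h/4$, we obtain (4). ∎

### 4.3 Contribution of the small clusters

The next lemma relates $F_N$ to $\Phi_N$. It uses the standard first-moment argument that small vertex sets are sparse, as in [10].

**Lemma 5.** *Fix $T>b$ and $\eta>0$. There is $\eta'>0$ such that, whp, the clusters with at most $\eta'N$ vertices contribute at most $\eta N$ to (2).*

*Proof.* Fix a large number $R$. Call an edge *ordinary* if it was created after time $N/R$ and its target then had degree at most $R$.

At most $2\mu N/R$ vertices have final degree above $R$. Degrees are at most a constant times weights, so by Lemma 2 these vertices have total degree at most $CR^{-\kappa}N$ whp. Choose $R$ so that the edges which are not ordinary have total coupling at most $\eta N/2$ whp.

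Fix a set of $k$ vertices. By (P1), each edge that they send is an ordinary edge into the set with conditional probability at most $C_Rk/N$. The set therefore spans at least $i$ ordinary edges with probability at most $2^{\mu k}(C_Rk/N)^i$.

Fix $\tau\in(1,T/b)$. For small $\eta'$, the expected number of sets with $k\le\eta'N$ vertices and at least $\tau k$ ordinary edges is at most
$$\sum_{1\le k\le\eta'N}\big[e\,2^\mu C_R^{\tau}(k/N)^{\tau-1}\big]^k\longrightarrow0 .$$

Now count only ordinary edges in (2). Whp every cluster of size $k\le\eta'N$ contributes at most $T-(T-\tau b)k$. A positive contribution thus requires $k<T/(T-\tau b)$. It also requires at least $k$ ordinary edges, because $T>b$. By the same probability bound, the expected number of such sets is $O(1)$. Each contributes at most $T$. ∎

There are at most $1/\eta'$ larger clusters. Comparing with their union, we see that they contribute at most $\Phi_N+T/\eta'$. Also $F_N\ge\Phi_N$, since any set can be completed to a partition by singletons. For $T>b$ we therefore have two consequences:

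- **(a)** $(F_N-\Phi_N)/N\to0$ in probability.
- **(b)** Outside an event of vanishing probability, $\Phi_N\ge2\eta N$ implies $\mathcal N>\eta'N$.

### 4.4 Critical temperature and magnetization

Any $k$ vertices span at most $\mu(k-1)$ edges, as observed in [1,2]. Hence all clusters are single sites for $T>\mu b$.

A cluster $B$ at temperature $T$ satisfies $J(B)\ge T(|B|-1)$, since otherwise it would pay to dissolve it. Using $B$ as a trial set at temperature $\mu b-2\varepsilon$ gives
$$\mathcal N(T)\le\frac{\Phi_N(\mu b-2\varepsilon)+\mu b}{\varepsilon}\qquad\text{for all }T\ge\mu b-\varepsilon. \tag{7}$$
We apply Proposition 4 with $n_0=\lceil\ln N\rceil$.

*Proof of (i).* If $r\kappa\le1$, then $\Psi_r$ is unbounded. For any fixed $T<rb$, condition (3) holds with $n=\lfloor\eta N\rfloor$ and $\eta$ small. Thus $T_c\ge rb$. Taking $r=\mu$ gives $T_c=\mu b$ for $\gamma\le\gamma^*$.

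If $\mu\kappa>1$, then $\Psi_\mu$ is bounded, and the bracket in (4) is negative for small $\varepsilon$. By (7), $\mathcal N(T)=O(\ln N)$ whp for all $T$ above a fixed value smaller than $\mu b$. Hence $T_c<\mu b$. ∎

*Proof of the bounds on $m_N$ and $F_N$ in (ii) and (iii).* By (1), both $g=\varepsilon p(\varepsilon)$ and $\varepsilon\varrho^\mu$ are of order $\varepsilon^s$.

Suppose first that $\mu\kappa=1$, so that $\Psi_\mu(y)=\ln y$. The function maximized in (4) equals $Cg\,a\ln(a_*/a)$, where $a_*=Ne^{-c/(Cg)}$. It is at most $Cga_*$. By (7), whp
$$\sup_{T\ge\mu b-\varepsilon}\mathcal N(T)\le\frac{Cn_0}{\varepsilon}+CN\exp(-c\,\varepsilon^{-s}). \tag{8}$$
Conversely, (3) holds with $r=\mu$ and $n=\lfloor N\exp(-C\varepsilon^{-s})\rfloor$, which gives the lower bound on $m_N$.

Suppose next that $\mu\kappa<1$. Then $\Psi_\mu(y)\le Cy^{1-\mu\kappa}$, and $\beta+1=s/(1-\mu\kappa)$. The function in (4) is positive only if $a\le CN\varepsilon^{\beta+1}$. In that range it is at most $C\varepsilon^sN(a/N)^{\mu\kappa}\le CN\varepsilon^{\beta+1}$. Hence whp
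$$\sup_{T\ge\mu b-\varepsilon}\mathcal N(T)\le\frac{Cn_0}{\varepsilon}+CN\varepsilon^\beta. \tag{9}$$
Conversely, $\Psi_\mu(y)\ge y^{1-\mu\kappa}-1$, so (3) holds with $n=\lfloor cN\varepsilon^{\beta+1}\rfloor$. Proposition 3 gives $\mathcal N\ge n/\varepsilon$, which matches (9).

For fixed $\varepsilon$, the terms containing $n_0$ are $o(N)$. The upper bounds on $F_N$ follow from the estimates of $\Phi_N$ just obtained and consequence (a). For the lower bounds, use the largest cluster at $T+\varepsilon/2$, completed by singletons, in (2). This gives
$$F_N(T)\ge\frac\varepsilon2\big[\mathcal N(T+\varepsilon/2)-1\big].\qquad∎$$

### 4.5 Finite-size transition temperatures

We now let $\varepsilon$ tend to zero with $N$, which completes the proofs of (ii) and (iii).

Let $\gamma=\gamma^*$. If $\varepsilon$ is a sufficiently small multiple of $(x\ln N)^{-1/s}$, the right side of (8) is $o(N^{1-x})$. Then $T_c(N)\le T_c-\varepsilon$ whp. If $\varepsilon$ is a sufficiently large multiple, (3) holds with $n=\lceil N^{1-x}\rceil$. Then $T_c(N)\ge T_c-\varepsilon$ whp.

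Let $\gamma<\gamma^*$, and let $\varepsilon$ be a multiple of $N^{-x/\beta}$. The condition $x<\beta/(\beta+1)$ ensures that $n_0/\varepsilon=o(N^{1-x})$ and $N\varepsilon^{\beta+1}\to\infty$. For a small multiple, (9) gives $T_c(N)\le T_c-\varepsilon$. For a large multiple, Proposition 3 with $n=\lfloor cN\varepsilon^{\beta+1}\rfloor$ gives the opposite inequality. ∎

## 5 Rounding of the transition for larger degree exponents

It remains to prove (iv). The idea is that a cluster of positive density collects a definite profit while the network doubles in size. A jump of the magnetization at $T_c$ would therefore persist above $T_c$.

Fix $d>0$ and $m_0>0$. Let $B\subseteq[N]$ be determined by $\mathcal F_N$, and suppose that $|B|=mN$ with $m\ge m_0$. Choose $\mu$ disjoint subsets of $B$ of size $\lfloor|B|/\mu\rfloor$. Each has share at least $cm$ at all times between $N$ and $2N$.

By (P2), each vertex arriving in this period is $(d/\mu)$-strong and has all its targets in $B$ with conditional probability at least $c\,p(d/\mu)m^\mu$. By the Chernoff bound, whp the number of such vertices is at least half of $N$ times this lower bound. For $T\le\mu b-2d$, each of them brings a profit of at least $d$. Hence whp
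$$\Phi_{2N}(T)\ge J(B)-T|B|+c_d\,m^\mu N, \tag{10}$$
where $c_d>0$ does not depend on $m_0$.

We first check that $T_c\ge b$. If $\gamma\le3$, part (i) with $r=2$ gives $T_c\ge2b$. If $\mu\,\mathbb EJ\ge b$, apply (10) with $B=[N]$ and $2d<\mu b-\mu\,\mathbb EJ$. Since $J([N])/N\to\mu\,\mathbb EJ$, the profit is linear in $N$ for $T$ slightly above $\mu\,\mathbb EJ$. Consequence (b) then gives $T_c>\mu\,\mathbb EJ\ge b$.

Now put $d=(\mu b-T_c)/3$, which is positive by (i), and take $0<\varepsilon<\min(d,T_c)$. Let $B$ be the largest cluster of the $N$-site network at temperature $T_c-\varepsilon$. Suppose that its density satisfies
$$m\ge m_0:=(3\varepsilon/c_d)^{1/(\mu-1)}.$$
Since $J(B)\ge(T_c-\varepsilon)(|B|-1)$, inequality (10) gives, outside an event of vanishing probability,
$$\Phi_{2N}(T_c+\varepsilon)\ge(c_dm^{\mu-1}-2\varepsilon)\,mN-\mu b\ge\varepsilon m_0N-\mu b .$$
By (b), the $2N$-site network then has a cluster of linear size at temperature $T_c+\varepsilon$. The probability of this tends to zero by the definition of $T_c$. Thus $m_N(T_c-\varepsilon)<m_0$ whp, which proves (iv). ∎

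## 6 Summary

We have determined the critical temperature of the large-$q$ random bond Potts model on preferential attachment networks with $\gamma\le2+1/(\mu-1)$. It equals $\mu b$, so it depends on the disorder only through the largest coupling. Below the borderline degree exponent the magnetization follows a power law. For example, $\beta=2(2\gamma-3)/(3-\gamma)$ for $\mu=2$ and uniform couplings. On the borderline, the magnetization and the singular part of the free energy vanish faster than any power.

The network simulated in [1,2] lies on this borderline. Its critical temperature is $4$ rather than $3.03$, up to the discretization of the couplings, and no power-law shift exponent exists. The discrepancy with the simulations is understandable, since $(\ln N)^{1/3}$ changes only from about $1.6$ to $2.0$ between $N=2^6$ and $N=2^{12}$.

The rounding of the first-order transition predicted in [1,2] is confirmed. The uniform laws and their discretizations have $\mathbb EJ\ge b/2$. For these laws the transition is therefore continuous for every positive strength of disorder, every $\mu\ge2$ and every $\gamma>2$.

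We have not determined the constant in the essential singularity or the limiting distribution of $T_c(N)$. For $\gamma>\gamma^*$ we have only bounds on $T_c$ and on the magnetization.

## Appendix: Growth of the attachment weights

**Lemma A.** *Let $Y_t\ge0$ and $\rho_t\ge0$, $t\ge n$, be adapted processes with $0\le Y_{t+1}-Y_t\le L$. Put $\Pi_t=\prod_{i=n}^{t-1}(1+\rho_i)$.*

*(1) If $Y_n\le y_0$ and $\mathbb E[Y_{t+1}-Y_t\mid\mathcal F_t]\le\rho_tY_t$, then*
$$\mathbb P\big(\sup_tY_t/\Pi_t>y\big)\le e^{(y_0-y/2)/L}.$$

*(2) If $Y_n\ge y_0$ and $\mathbb P(Y_{t+1}-Y_t\ge1\mid\mathcal F_t)\ge\rho_tY_t$, then for every $U>0$,*
$$\mathbb P\big(\inf_tY_t/\Pi_t<y/U\big)\le e^y(1+U)^{-y_0}.$$

*Proof.* For (1), put $\lambda_t=-L^{-1}\ln(1-1/(2\Pi_t))$. Note that $\lambda_{t+1}$ is $\mathcal F_t$-measurable. The inequality $-\ln(1-u)\ge u$ gives $\lambda_t-\lambda_{t+1}\ge\rho_t(e^{L\lambda_{t+1}}-1)/L$. By convexity,
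$$\mathbb E\big[e^{\lambda_{t+1}(Y_{t+1}-Y_t)}\mid\mathcal F_t\big]\le1+\rho_tY_t\frac{e^{L\lambda_{t+1}}-1}{L}\le e^{(\lambda_t-\lambda_{t+1})Y_t}.$$
Thus $e^{\lambda_tY_t}$ is a supermartingale. Apply the maximal inequality, using $\lambda_n\le1/L$ and $\lambda_t\ge1/(2L\Pi_t)$.

For (2), put $\lambda_t=\ln(1+U/\Pi_t)$. Then $\lambda_t-\lambda_{t+1}\le\rho_t(1-e^{-\lambda_{t+1}})$, and so
$$\mathbb E\big[e^{-\lambda_{t+1}(Y_{t+1}-Y_t)}\mid\mathcal F_t\big]\le1-\rho_tY_t(1-e^{-\lambda_{t+1}})\le e^{-(\lambda_t-\lambda_{t+1})Y_t}.$$
Thus $e^{-\lambda_tY_t}$ is a supermartingale. Apply the maximal inequality, using $\lambda_t\le U/\Pi_t$. ∎

*Proof of (P1) for Rule II.* Here $\Lambda_t=2\mu(t-1)$, and the maximal degree satisfies $D_t\le t-1$. Put $\zeta_t=D_t/(t-1)$. The earlier targets carry a share of at most $\zeta_t/2$. Since $1/(1-\zeta_t/2)\le1+\zeta_t$, the probability bound in (P1) holds.

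A vertex of degree $k$ is chosen at time $t$ with probability at most
$$\frac{k}{t-1}\sum_{j=0}^{\mu-1}\frac1{2\mu-j}\le\frac{k\ln2}{t-1}.$$
Apply Lemma A(1) to the degree of vertex $v$, from time $\max(v,2\mu)$, with $L=1$, $y_0=2\mu$ and $y=4\mu+4\ln v$. Except with probability $v^{-2}$, this degree is at most $C(1+\ln v)(t/v)^{\ln2}\le Ct^{\ln2}$ for all $t$.

By the Borel–Cantelli lemma only finitely many vertices are exceptional. Their degrees are also $O(t^{\ln2})$ almost surely, by Lemma A(1) with $y\to\infty$. Hence $D_t=O(t^{\ln2})$ and $\sum_t\zeta_t/t<\infty$ almost surely. ∎

*Proof of Lemma 2.* Write $Y_A(t)$ for the weight of $V_A$ at time $t$, and $z_n(t)$ for the share of the vertices with labels at most $n$. All weight increments are at most $L=2\mu+\delta$. We use $\mu/\Lambda_t=\theta/t+O(t^{-2})$. The event $\sum_{t\ge n_0}\zeta_t/t\le1$ has probability tending to one, and we intersect the events below with it.

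*Step 1: a rough bound.* Let $t\ge n\ge n_0$. Vertex $t+1$ receives a label at most $n$ only if it is $h$-strong and its first target has such a label. So the weight $Y_{[0,n]}$ satisfies the hypothesis of Lemma A(1) with
$$\rho_t=(1+\zeta_t)\,\frac{\mu+p(h)(\mu+\delta)}{\Lambda_t}.$$
The corresponding product is at most $C(t/n)^\sigma$, where $\sigma=\theta+p(h)\kappa<1$. Taking $y=Cn$ makes the failure probability at most $e^{-n}$. Thus, with probability tending to one,
$$z_n(t)\le C(n/t)^{1-\sigma}\qquad\text{for all }t\ge n\ge n_0. \tag{11}$$

*Step 2: the correct growth rate.* Let $A\subseteq[0,n]$. A new vertex inherits a label from $A$ only if one target lies in $V_A$ and all the others have labels at most $n$. Since $\mu\ge2$, (P1) bounds this probability by $4\mu\,\pi_t(V_A)z_n(t)$. Apart from the creation of a new label, the expected increment of $Y_A$ is therefore at most $\rho_tY_A$, where now
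$$\rho_t=\frac{\mu(1+\zeta_t)+Cz_n(t)}{\Lambda_t}.$$
By (11), $\sum_{t\ge n/2}z_n(t)/t\le C$. The product of the factors $1+\rho_t$, started at time $n$ or at time $n/2\ge n_0$, is thus at most $C(t/n)^\theta$.

Take first $n=a$ and $A=[0,a]$, starting at time $a$. Lemma A(1) gives
$$Y_{[0,a]}(t)\le Ca\,(t/a)^\theta\qquad(t\ge a), \tag{12}$$
with failure probability at most $e^{-a}$.

Next take $n=2^ja$ with $j\ge1$, and $A\subseteq(n/2,n]$ with $|A|\le a$. To account for newly created labels, consider
$$\widetilde Y(t)=Y_A(t)+(\mu+\delta)\,\#\{v\in A:\ v>t\text{ or }v\text{ is }h\text{-strong}\}.$$
This process is adapted and nondecreasing. At time $n/2$ it is at most $(\mu+\delta)a$. When a label of $A$ is created, the two terms compensate each other, so the expected increment is at most $\rho_t\widetilde Y(t)$.

Lemma A(1) with $y=Cja$ gives
$$Y_A(t)\le Cja\,\Big(\frac t{2^ja}\Big)^\theta \tag{13}$$
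for all $t$, with failure probability at most $e^{-3ja}$. Here we used that $Y_A(t)=0$ for $t\le n/2$. There are at most $(e2^j)^a\le e^{2ja}$ choices of $A$. The total failure probability in (12) and (13), summed over $a\ge n_0$, $j\ge1$ and $A$, therefore tends to zero.

*Step 3: summation.* Split any set of at most $a$ labels among $[0,a]$ and the intervals $(2^{j-1}a,2^ja]$. On the $j$th interval $\omega_a\le2^{j\theta/2}$. Thus (12) and (13) give
$$\Lambda_t\,\Omega_t(a,A)\le Ca\,(t/a)^\theta\Big(1+\sum_{j\ge1}j\,2^{-j\theta/2}\Big).$$
Dividing by $\Lambda_t\ge ct$ proves the main bound. The last assertion of the lemma follows because $a$ vertices have at most $a$ labels and $\omega_a\ge1$. ∎

*Proof of Lemma 1.* Let $Y_t$ be the weight of $A$, so that $Y_n\ge(\mu+\delta)n/(5\mu)$. By (P2), vertex $t+1$ has a target in $A$ with probability at least $1-(1-\pi_t(A))^\mu$. This is at least $\rho_tY_t$, where
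$$\rho_t=\frac\theta t\,\big(1-\mu\,\pi_t([n])\big)^+ .$$
By Lemma 2 with $n_0=a=n$, with probability tending to one, $\pi_t([n])\le C(n/t)^\kappa$ for all $t\ge n$. On this event $\Pi_t\ge c(t/n)^\theta$.

Choose $U$ so large that $(1+U)^{-(\mu+\delta)/(5\mu)}\le e^{-3}$. Lemma A(2) with $y=n$ shows that $Y_t\ge n\Pi_t/U$ for all $t\ge n$, except with probability $e^{-2n}$. A union bound over the at most $2^n$ sets $A$, followed by division by $\Lambda_t$, completes the proof. ∎
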